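# Affine actions with Hitchin linear part: a proof by the intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danciger and Zhang proved that an affine action of a closed surface group with Hitchin linear part is never proper. We give a short proof whose only input is Labourie's 2006 theorem on Hitchin limit curves. Intersecting a line with a hyperplane gives an equivariant map from triples of boundary points to affine space. The intermediate value theorem shows that this map is not proper. The same argument proves the companion theorems of Danciger and Zhang for $\mathrm{PSO}(n,n)$.

## 1. Introduction

Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least $2$, and let $d\ge2$. A representation $\Gamma\to\mathrm{PSL}(d,\mathbb R)$ is *Hitchin* if it can be deformed to a discrete faithful representation into an irreducible copy of $\mathrm{PSL}(2,\mathbb R)$. We call $\rho:\Gamma\to\mathrm{GL}(d,\mathbb R)$ Hitchin if its projectivization is Hitchin; there is no condition on $\det\rho$. "Proper" means properly discontinuous.

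**Theorem A** (Danciger–Zhang [DZ, Theorem 1.1]). *An affine action of $\Gamma$ on $\mathbb R^d$ with Hitchin linear part is not proper.*

This includes the case of linear part in $\mathrm{SO}(n,n-1)$, which is [DZ, Theorem 1.2].

### Previous proofs

Mess [M] treated linear part in $\mathrm{SO}(2,1)$, and Goldman and Margulis [GM] gave another proof of that case. Labourie [L1] treated Fuchsian linear part in every dimension. I know of two proofs of the full theorem: the original [DZ] and a shorter one by Labourie [L3]. These are also the two cited in the recent account in [BCS].

The two proofs share three steps.

1. They reduce to $\mathrm{SO}(n,n-1)$ using Guichard's classification of Zariski closures of Hitchin representations (see [S]).
2. They express properness through the Margulis invariant of geodesic currents, using [GLM] and [GT].
3. They interpret that invariant as a derivative along a deformation into $\mathrm{SO}(n,n)$.

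Danciger and Zhang then show that properness would force the deformed representations to satisfy an extra Anosov condition. They exclude this condition using positivity and the differentiability of a limit curve. Labourie instead proves that a limit curve is $C^1$, deduces from Sinai–Ruelle–Bowen theory that an entropy is constant, and applies Abramov's formula.

### What is new

The new contribution is the proof, which occupies §§2–3. It uses none of the three steps above, no differentiability of limit curves, and no ergodic theory. It quotes one theorem about linear representations, from [L2], a paper on which both earlier proofs also rely. The rest is linear algebra, compactness, a geometric series and the intermediate value theorem.

The new idea is to construct the map $F$ in (4) and apply Lemma 1 to it. In §4, which is not needed for Theorem A, the same idea gives short proofs of the remaining two main results of [DZ].

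Several ingredients have precedents.

- The first half of the proof of Lemma 1 is Lévy's horizontal chord argument [Lé].
- Lemma 2 is close to a result of Choi [C]. Our proof is direct, and borrows from [AMS] the device of multiplying by a fixed group element to gain transversality.
- Lemma 3 is a version of the standard construction of neutralized sections and affine limit maps [GLM, GT].
- Danciger and Zhang remark that Property (H) below could replace positivity in their deformation argument. Here it is applied directly in affine space.

All three lemmas are proved in full.

## 2. Notation and the quoted theorem

Realize $\Gamma$ as a cocompact Fuchsian group. Let $X=T^1\mathbb H^2$, with geodesic flow $\varphi_t$. For $v\in X$, let $v^+$ and $v^-$ in $S^1=\partial\mathbb H^2$ be the forward and backward endpoints of its geodesic. Let $\mathcal T$ be the space of ordered triples of distinct points of $S^1$. It is equivariantly homeomorphic to two copies of $X$, so $\Gamma$ acts cocompactly on it.

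Let $\Gamma$ act on $V=\mathbb R^d$ by $\gamma\cdot p=\rho(\gamma)p+u(\gamma)$. Choose a continuous compactly supported function $\chi\ge0$ on $\mathbb H^2$ such that $\sum_\gamma\chi(\gamma^{-1}o)=1$ for all $o$. For $v\in X$ with foot point $o$, put

$$\|w\|_v=\sum_\gamma\chi(\gamma^{-1}o)\,|\rho(\gamma)^{-1}w|,\qquad s(v)=\sum_\gamma\chi(\gamma^{-1}o)\,(\gamma\cdot0),$$

where $|\cdot|$ is the Euclidean norm. The norm $\|\cdot\|_v$ and the point $s(v)$ depend continuously on $v$, and

$$\|\rho(\gamma)w\|_{\gamma v}=\|w\|_v,\qquad s(\gamma v)=\gamma\cdot s(v).$$

**Labourie's theorem** [L2, Theorem 4.1]. *If $\rho$ is Hitchin, there is a continuous $\rho$-equivariant map*

$$x\mapsto\big(0=\xi^0(x)\subset\xi^1(x)\subset\dots\subset\xi^d(x)=V\big)$$

*from $S^1$ to complete flags, with the following properties.*

**(T)** *For $x\ne y$ and all $i$, we have $V=\xi^i(x)\oplus\xi^{d-i}(y)$. Hence, for each $v\in X$, the space $V$ is the direct sum of the lines $L_i(v)=\xi^i(v^+)\cap\xi^{d+1-i}(v^-)$.*

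**(D)** *Put $a_i(v,t)=\|w\|_{\varphi_tv}/\|w\|_v$ for $0\neq w\in L_i(v)$. There are $C,c>0$ such that*

$$a_i(v,t)\le Ce^{-ct}a_j(v,t)\qquad(i<j,\ v\in X,\ t\ge0).$$

**(H)** *For $(x,y,z)\in\mathcal T$ and $1\le i\le d-1$,*

$$V=\big(\xi^i(x)\cap\xi^{d+1-i}(y)\big)\oplus\xi^i(z)\oplus\xi^{d-1-i}(y).$$

Properties (T) and (D) say that $\rho$ is Borel Anosov. The ratio $a_j/a_i$ is the expansion factor of the flow on $\mathrm{Hom}(L_i,L_j)$, so (D) depends only on the projectivization of $\rho$. Property (H) is the direct sum displayed in Labourie's statement, with the indices relabelled.

Write $\pi_i(v)$ for the projection onto $L_i(v)$ along the other lines. It is continuous in $v$, invariant under the flow, and satisfies $\pi_i(\gamma v)\rho(\gamma)=\rho(\gamma)\pi_i(v)$. The functions $a_i$ are continuous and $\Gamma$-invariant. Finally,

$$\xi^j(v^+)=\bigoplus_{i\le j}L_i(v),\qquad \xi^{d-j}(v^-)=\bigoplus_{i>j}L_i(v).$$

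## 3. Proof of Theorem A

Fix a point $y_0\in S^1$ and a closed arc $I\subset S^1\setminus\{y_0\}$ with distinct endpoints $x_0,x_1$.

### A criterion for non-properness

**Lemma 1.** *Let $\Gamma$ act by homeomorphisms on a manifold $M$, and let $F:\mathcal T\to M$ be continuous and equivariant. Suppose there are continuous maps $p:I\to M$ and $f:I\to\mathbb R$ such that $f(x_0)=f(x_1)$ and*

$$F(x,y_0,z)=p(x)\quad\text{whenever }x\ne z\text{ and }f(x)=f(z).$$

*Then the action is not proper.*

*Proof.* Identify $I$ with $[0,1]$, and let $m\ge 2$. The values of the function $f(x+\frac1m)-f(x)$ at $x=0,\frac1m,\dots,\frac{m-1}m$ sum to zero. By the intermediate value theorem it vanishes at some $r_m\in[0,1-\frac1m]$.

The triples $\theta_m=(r_m,y_0,r_m+\frac1m)$ leave every compact subset of $\mathcal T$, while $F(\theta_m)$ stays in the compact set $p(I)$. Choose a compact $K$ with $\Gamma K=\mathcal T$, and choose $\gamma_m$ with $\theta_m\in\gamma_mK$. Infinitely many of the $\gamma_m$ are distinct, and every $\gamma_mF(K)$ meets $p(I)$. ∎

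From now on $\rho$ is Hitchin. If some $\rho(\gamma)$ does not have $1$ as an eigenvalue, then $\gamma$ fixes a point of $V$. Such a $\gamma$ is nontrivial, hence of infinite order, and the action is not proper. So we may assume that

$$\text{every }\rho(\gamma)\text{ fixes a nonzero vector.}\tag{1}$$

### The middle line is neutral

**Lemma 2.** *Under assumption (1), $d=2k-1$ for some $k\ge2$, and $\log a_k$ is bounded on $X\times[0,\infty)$.*

*Proof.* We first show that $\min_i|\log a_i|$ is bounded on $X\times[0,\infty)$. Suppose it tends to infinity along a sequence $(v_m,t_m)$. After passing to a subsequence, each $a_i(v_m,t_m)$ tends to $0$ or to $\infty$. By (D), there is $j\in\{0,\dots,d\}$ such that the limit is $0$ for $i\le j$ and $\infty$ for $i>j$.

By cocompactness we may assume that $v_m\to v$, and that $\hat v_m:=\gamma_m\varphi_{t_m}v_m\to\hat v$ for some $\gamma_m\in\Gamma$. No point of $S^1$ is fixed by all of $\Gamma$. So, after multiplying all the $\gamma_m$ on the left by one element, we may also assume that $\hat v^-\ne v^+$.

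By (1), choose $w_m$ with $|w_m|=1$ and $\rho(\gamma_m)w_m=w_m$. We may assume that $w_m\to w\ne0$. Equivariance gives $\pi_i(\hat v_m)w_m=\rho(\gamma_m)\pi_i(v_m)w_m$, and therefore

$$\|\pi_i(\hat v_m)w_m\|_{\hat v_m}=a_i(v_m,t_m)\,\|\pi_i(v_m)w_m\|_{v_m}.$$

Both norms in this equation have finite limits. Hence $\pi_i(v)w=0$ for $i>j$, and $\pi_i(\hat v)w=0$ for $i\le j$. Thus $w\in\xi^j(v^+)\cap\xi^{d-j}(\hat v^-)$, contradicting (T).

So, for some $B$, the closed sets $Z_i=\{|\log a_i|\le B\}$ cover $X\times[0,\infty)$. By (D), their intersections with $X\times[T,\infty)$ are pairwise disjoint when $T$ is large. Since $X\times[T,\infty)$ is connected, it lies in a single $Z_k$ and misses the others. On $X\times[0,T]$, the function $\log a_k$ is bounded by cocompactness.

Reversing a geodesic reverses the order of the lines $L_i$, so

$$a_{d+1-k}(v,T)=a_k(-\varphi_Tv,T)^{-1}.$$

Hence $(v,T)\in Z_{d+1-k}$, which forces $d+1-k=k$. Since $d\ge2$, we have $k\ge2$. ∎

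Put $\Pi_v=\sum_{i>k}\pi_i(v)$, a projection with kernel $\xi^k(v^+)$. By Lemma 2 and (D), we have $a_i(v,t)^{-1}=O(e^{-ct})$ for $i>k$, uniformly in $v$. By cocompactness, the operator norms of the $\pi_i(v)$ for $\|\cdot\|_v$ are uniformly bounded. So there is $C'$ such that, for all $v\in X$, $w\in V$ and $t\ge0$,

$$\|\Pi_vw\|_v\le\sum_{i>k}a_i(v,t)^{-1}\|\pi_i(\varphi_tv)w\|_{\varphi_tv}\le C'e^{-ct}\|w\|_{\varphi_tv}.\tag{2}$$

### An affine limit curve

**Lemma 3.** *There is a continuous family of affine subspaces $A(x)\subset V$, for $x\in S^1$, such that $A(x)$ has direction $\xi^k(x)$ and $A(\gamma x)=\gamma\cdot A(x)$.*

*Proof.* The function $\|s(v)-s(v')\|_v$ is continuous and $\Gamma$-invariant. By cocompactness, it is bounded by some $M_R$ on pairs whose foot points are at distance at most $R$. If $v$ and $v'$ also have the same forward endpoint, this distance does not increase under the forward flow. For such a pair, (2) gives

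$$\big\|\Pi_v\big(s(\varphi_tv)-s(\varphi_tv')\big)\big\|_v\le C'M_R\,e^{-ct}\qquad(t\ge0).\tag{3}$$

Taking $v'=\varphi_1v$ and summing a geometric series shows that the sequence $\Pi_vs(\varphi_mv)$, $m\in\mathbb N$, converges locally uniformly in $v$. Its limit $b(v)$ is therefore continuous. Put $A_v=b(v)+\xi^k(v^+)$. Equivalently,

$$A_v=\{p\in V:\ s(\varphi_mv)-p\to0\ \text{ in }V/\xi^k(v^+)\}.$$

This description and the equivariance of $s$ give $A_{\gamma v}=\gamma\cdot A_v$. Together with (3), the description also shows that $A_v$ depends only on $v^+$. Define $A(v^+)=A_v$. This is continuous because $v\mapsto v^+$ maps the unit circle at any one point of $\mathbb H^2$ homeomorphically onto $S^1$. ∎

### Conclusion

Let $(x,y,z)\in\mathcal T$. Since $d=2k-1$, property (T) shows that $A(x)\cap A(y)$ is an affine line with direction $\xi^k(x)\cap\xi^k(y)$. Property (H) with $i=k$ reads

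$$V=\big(\xi^k(x)\cap\xi^k(y)\big)\oplus\xi^k(z)\oplus\xi^{k-2}(y).$$

So $A(z)+\xi^{k-2}(y)$ is an affine hyperplane transverse to that line. Their intersection point

$$F(x,y,z)=A(x)\cap A(y)\cap\big(A(z)+\xi^{k-2}(y)\big)\tag{4}$$

defines an equivariant map $F:\mathcal T\to V$. It is continuous because the sum is direct and the intersections are transverse.

Put $q=F(x_0,y_0,x_1)$ and $Q=q+\xi^{k-1}(y_0)$, so that $Q\subset A(y_0)$. By (T), for each $x\in I$ the subspace $A(x)$ meets $Q$ in a single point $p(x)$, which depends continuously on $x$. Let $f(x)$ be the image of $p(x)$ in the affine line $Q/\xi^{k-2}(y_0)\cong\mathbb R$.

For distinct $x,z\in I$ we have

$$F(x,y_0,z)=p(x)\iff p(x)\in A(z)+\xi^{k-2}(y_0)\iff f(x)=f(z).\tag{5}$$

The first equivalence holds because $p(x)\in A(x)\cap A(y_0)$. For the second, let $w\in\xi^{k-2}(y_0)$. The point $p(x)-w$ lies in $Q$, so it lies in $A(z)$ exactly when it equals $p(z)$.

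Since $q\in A(x_0)\cap Q$, we have $p(x_0)=q=F(x_0,y_0,x_1)$. By (5), $f(x_0)=f(x_1)$. All the hypotheses of Lemma 1 now hold, so the action is not proper. This proves Theorem A. ∎

**Remark.** For $d=3$, the point $F(x,y,z)$ is the intersection of the three planes $A(x)$, $A(y)$, $A(z)$, and $Q$ is a line in $A(y_0)$. Two planes of the family cut $Q$ at the same point, so two arbitrarily close planes also cut $Q$ at a common point, within a fixed bounded segment. This needs an arc in the boundary of the group. Schottky subgroups of $\mathrm{SO}(2,1)$ satisfy (T), (D) and (H) over their Cantor limit sets, yet can have proper affine deformations (see [GLM]).

## 4. The companion theorems

Let $n\ge2$. Give $\mathbb R^{2n}$ the form $\langle p,q\rangle=\sum_i p_iq_{2n+1-i}$, and let $\mathbb H^{n,n-1}$ be the space of negative lines. Hitchin representations into $\mathrm{PSO}(n,n)$ are defined as in §1, using the principal copy of $\mathrm{PSL}(2,\mathbb R)$.

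**Theorem B** ([DZ, Theorems 1.4 and 1.3]). *Let $\varrho:\Gamma\to\mathrm{PSO}(n,n)$ be Hitchin.*

1. *The action of $\Gamma$ on $\mathbb H^{n,n-1}$ is not proper.*
2. *As a representation into $\mathrm{PSL}(2n,\mathbb R)$, $\varrho$ is not Anosov with respect to the stabilizer of an $n$-plane.*

Here the theorem of Fock and Goncharov takes the place of Labourie's. A *flag* is now a chain of isotropic subspaces $0=E^0\subset E^1\subset\dots\subset E^{n-1}$ with $\dim E^i=i$, and we put $E^{n+1}=(E^{n-1})^\perp$. Let $E_+$ and $E_-$ be the flags whose $i$-th spaces are spanned by the first $i$ and the last $i$ standard basis vectors, respectively.

Let $U$ be the group of upper unitriangular matrices in $\mathrm{SO}(n,n)$, with simple root subgroups $u_1(t),\dots,u_n(t)$. An element of $U$ is *totally positive* if it equals $u_{i_1}(t_1)\cdots u_{i_N}(t_N)$, where all $t_j>0$ and $(i_1,\dots,i_N)$ is a reduced word for the longest element of the Weyl group. Every index $1,\dots,n$ occurs in such a word.

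**Fock–Goncharov's theorem** [FG, Theorem 1.15 and §7]. *If $\varrho$ is Hitchin, there is a continuous equivariant map $\xi$ from $S^1$ to flags with the following property. For each $(x,y,z)\in\mathcal T$, some linear map preserving the form up to a nonzero scalar carries $(\xi(y),\xi(x),\xi(z))$ to $(E_+,E_-,gE_-)$, where $g$ or $g^{-1}$ is totally positive.*

*Proof of Theorem B.* (1) Every $g\in U$ has $g_{n,n+1}=0$, because $ge_{n+1}$ is isotropic. It follows that the entries $\alpha=g_{n-1,n}$ and $\beta=g_{n-1,n+1}$ define homomorphisms $U\to\mathbb R$. Each is nontrivial on exactly one simple root subgroup. Hence $\alpha\beta\ne0$ when $g$ or $g^{-1}$ is totally positive.

Put

$$W(x,y)=\xi^{n+1}(x)\cap\xi^{n+1}(y),\qquad N(x,y,z)=W(x,y)\cap\big(W(z,y)+\xi^{n-2}(y)\big).$$

In the normal form above, $W(x,y)=\operatorname{span}(e_n,e_{n+1})$. It is a plane of signature $(1,1)$, complementary to $\xi^{n-1}(y)$ in $\xi^{n+1}(y)$. Moreover $W(z,y)=gW(x,y)$, and

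$$g(\lambda e_n+\mu e_{n+1})\equiv\lambda e_n+\mu e_{n+1}+(\lambda\alpha+\mu\beta)e_{n-1}\pmod{E_+^{n-2}}.$$

So $N(x,y,z)$ is the line spanned by $\beta e_n-\alpha e_{n+1}$, which is not isotropic.

Given a non-isotropic line $N$ in a plane $W$ of signature $(1,1)$, exactly one of $N$ and $N^\perp\cap W$ is negative. Call it $\nu(N,W)$. Then

$$F(x,y,z)=\nu\big(N(x,y,z),W(x,y)\big)$$

is a continuous equivariant map $\mathcal T\to\mathbb H^{n,n-1}$.

Let $q$ span $N(x_0,y_0,x_1)$, and put $Q=q+\xi^{n-1}(y_0)$. For $x\in I$, let $w(x)$ be the unique point of $Q\cap W(x,y_0)$. It is continuous in $x$. Since $\xi^{n-1}(y_0)$ is orthogonal to $\xi^{n+1}(y_0)$, we have $\langle w(x),w(x)\rangle=\langle q,q\rangle\ne0$.

Let $f(x)$ be the image of $w(x)$ in $Q/\xi^{n-2}(y_0)\cong\mathbb R$. Exactly as in (5), for distinct $x,z\in I$ we have $f(x)=f(z)$ if and only if $w(x)\in N(x,y_0,z)$. In particular $f(x_0)=f(x_1)$, because $w(x_0)=q$. Lemma 1 now applies with $p(x)=\nu(\mathbb Rw(x),W(x,y_0))$.

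(2) Write $\sigma_1\ge\dots\ge\sigma_{2n}$ for singular values. If $\varrho$ were Anosov with respect to the stabilizer of an $n$-plane, then $(\sigma_n/\sigma_{n+1})(\varrho(\gamma))$ would tend to infinity as $\gamma$ leaves finite subsets of $\Gamma$ [GGKW, Theorem 1.3].

We have $\mathbb H^{n,n-1}=\mathrm O(n,n)/H$, where $H$ is the stabilizer of the line $\mathbb R(e_n-e_{n+1})$. This line has the same orthogonal complement for the form as for the Euclidean product. So every $h\in H$ has $1$ as a singular value. Since $\sigma_i\sigma_{2n+1-i}=1$ on $\mathrm O(n,n)$, it follows that $\sigma_n(h)=\sigma_{n+1}(h)=1$.

By part (1), there is a compact $K\subset\mathrm O(n,n)$ such that $\varrho(\gamma)$ has a lift in $KHK^{-1}$ for infinitely many $\gamma$. The ratio $\sigma_n/\sigma_{n+1}$ is bounded on that set, a contradiction. ∎

## References

[AMS] H. Abels, G. Margulis, G. Soifer, *Semigroups containing proximal linear maps*, Israel J. Math. 91 (1995).

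[BCS] M. Bridgeman, R. Canary, A. Sambarino, *Bending, entropy and proper affine actions of surface groups*, arXiv:2602.20146.

[C] S. Choi, *Complete affine manifolds with Anosov holonomy groups*, arXiv:2009.11127; see also arXiv:2509.26117.

[DZ] J. Danciger, T. Zhang, *Affine actions with Hitchin linear part*, Geom. Funct. Anal. 29 (2019); arXiv:1812.03930.

[FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).

[GGKW] F. Guéritaud, O. Guichard, F. Kassel, A. Wienhard, *Anosov representations and proper actions*, Geom. Topol. 21 (2017).

[GLM] W. Goldman, F. Labourie, G. Margulis, *Proper affine actions and geodesic flows of hyperbolic surfaces*, Ann. of Math. 170 (2009).

[GM] W. Goldman, G. Margulis, *Flat Lorentz 3-manifolds and cocompact Fuchsian groups*, Contemp. Math. 262 (2000).

[GT] S. Ghosh, N. Treib, *Affine Anosov representations and proper actions*, arXiv:1711.09712.

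[L1] F. Labourie, *Fuchsian affine actions of surface groups*, J. Differential Geom. 59 (2001).

[L2] F. Labourie, *Anosov flows, surface groups and curves in projective space*, Invent. Math. 165 (2006); arXiv:math/0401230.

[L3] F. Labourie, *Entropy and affine actions for surface groups*, J. Topol. 15 (2022); arXiv:1908.00599.

[Lé] P. Lévy, *Sur une généralisation du théorème de Rolle*, C. R. Acad. Sci. Paris 198 (1934).

[M] G. Mess, *Lorentz spacetimes of constant curvature*, Geom. Dedicata 126 (2007).

[S] A. Sambarino, *Infinitesimal Zariski closures of positive representations*, J. Differential Geom. 128 (2024).
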